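\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Le}{\mathcal{L}_\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{A short proof of the fast flow limit from SPDEs in $\R^2$\\ to SPDEs on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerrai and Freidlin proved that a stochastic reaction-diffusion equation with fast Hamiltonian advection converges to an SPDE on the graph of the Hamiltonian. We give a short proof, based on Nash's inequality and on the fact that two typical orbits have incommensurable periods. It needs neither the Freidlin--Wentzell averaging theorem nor estimates of exit times, and it works under a weaker assumption on the period.
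\end{abstract}

\section{Introduction}

Let a substance diffuse and react, with a random component in the reaction, while it is carried by a fast incompressible flow in the plane. If the velocity of the flow is $\e^{-1}\bar\nabla H$, where $\bar\nabla H$ is the gradient of a Hamiltonian $H$ rotated by a right angle, the concentration solves
\begin{equation}\label{spde}
\left\{\begin{aligned}
&\partial_t u_\e=\frac12\Delta u_\e+\frac1\e\langle\bar\nabla H,\nabla u_\e\rangle+b(u_\e)+g(u_\e)\,\partial_t\W,\\
&u_\e(0)=\varphi .
\end{aligned}\right.
\end{equation}
The functions $b,g:\R\to\R$ are Lipschitz, and $\W$ is a spatially homogeneous Wiener process with finite spectral measure.

For small $\e$, the concentration becomes nearly constant on each connected component of a level set of $H$. These components form a graph $\Gamma$, with projection $\Pi:\R^2\to\Gamma$. The main theorem of Cerrai and Freidlin \cite[Theorem 7.3]{cf} states that, for $p\ge1$ and $0<\tau<T$,
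\begin{equation}\label{main}
\lim_{\e\to0}\mathbf E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)\circ\Pi|^p_{H_\gamma}=0,
\end{equation}
where $H_\gamma$ is a weighted $L^2$ space and $\bar u$ solves an SPDE on $\Gamma$.

The difficulty lies in the convergence of the semigroup $S_\e(t)$ of the linear part of \eqref{spde}. The proof in \cite{cf} starts from the averaging theorem of Freidlin and Wentzell \cite[Theorem 8.2.2]{fw}. It cuts the paths of the underlying diffusion by two sequences of stopping times, controls the pieces near the critical levels by exit time estimates from \cite[Chapter 8]{fw}, and treats the other pieces by an averaging lemma of Freidlin \cite{f02} in action-angle variables. The lemma requires the derivative of the period of the orbits to vanish nowhere. The same condition appears in the extension to rougher noise by Cerrai and Xi \cite{cx}, who drop it only for a weaker type of convergence of linear equations, and in the recent numerical work \cite{cls}.

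Here we prove \eqref{main} without any of these tools. We split the initial datum of the linear problem into its average along the orbits and a remainder $u$ with zero averages. Let $\Phi_r$ be the flow of $\bar\nabla H$. Nash's bound, which does not depend on the drift, gives in a few lines
\begin{equation}\label{key}
\limsup_{\e\to0}\ \sup_{t\ge\tau}|S_\e(t)u|_{L^2}^2\le\frac c\tau\iint\Big|\frac1R\int_0^R u(\Phi_rx)\,u(\Phi_ry)\,dr\Big|\,dx\,dy
\end{equation}
for every $R>0$. For almost every pair $(x,y)$ the two orbits have incommensurable periods, so the right-hand side vanishes as $R\to\infty$. The averaged part is annihilated by the advection operator. Its evolutions therefore form a compact family, and an integration by parts identifies the limit.

Inequality \eqref{key} is the step that, to our knowledge, is new. Its ingredients are known. Comparison with the inviscid flow over short times and drift-independent Nash bounds both occur in the work of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{ckrz} on enhanced dissipation, where the decay itself comes from the RAGE theorem; see also \cite{z}, and \cite{v,djs} for flows with closed streamlines. Detecting mixing through the motion of two points is classical in ergodic theory \cite{kvn}, and is used for stochastic flows in \cite{chv}. Our treatment of the averaged part is an elementary version of the variational approach to large drifts \cite{bhn,bvr,fs}. The closest of these papers is that of Barret and von Renesse \cite{bvr}, who derive the averaging principle and its gluing conditions from Dirichlet forms. The passage from the semigroups to the SPDE uses factorization and Gronwall's lemma, as in \cite{cf}.

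Section \ref{s2} fixes the setting. The proof of \eqref{main} occupies Sections \ref{s3}, \ref{s4} and \ref{s6}. Section \ref{s5}, which is not needed for \eqref{main}, recovers the pointwise limit of \cite[Theorem 5.3]{cf}.

\section{Setting and preliminaries}\label{s2}

We write $|\cdot|_q$ for the norm of $L^q(\R^2,dx)$. Constants $c$ may change from line to line and never depend on $\e$.

\subsection{The Hamiltonian and its graph}

\begin{Hypothesis}\label{H1}
The function $H\in C^4(\R^2)$ has bounded second derivatives and minimum $0$. Its critical points are finitely many, non-degenerate, and lie on distinct levels. For some $a>0$ and all large $|x|$, we have $H(x)\ge a|x|^2$, $|\nabla H(x)|\ge a|x|$ and $\Delta H(x)\ge a$.
\end{Hypothesis}

The graph $\Gamma$ has finitely many edges $I_k$, each parametrized by $z=H(x)$. A saddle gives an interior vertex, where three edges meet. A local extremum gives an exterior vertex. One more exterior vertex $O_\infty$ closes the unbounded edge and makes $\Gamma$ compact. A point $(z,k)$ inside $I_k$ corresponds to a periodic orbit $C_k(z)$ of $\Phi$, and these orbits fill an open set $G\subset\R^2$ of full measure. Put
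\[
T_k(z)=\oint_{C_k(z)}\frac{dl}{|\nabla H|},\qquad \alpha_k(z)=\oint_{C_k(z)}|\nabla H|\,dl .
\]
Both are positive and $C^1$ inside $I_k$, and $T_k(z)$ is the period of $C_k(z)$. We denote by $\sigma(x)$ the period of the orbit through $x\in G$. By the implicit function theorem, $\sigma\in C^3(G)$.

\subsection{The diffusion on the graph}

Inside the edge $I_k$, let
\[
\bar Lf=\frac1{2T_k}(\alpha_kf')',\qquad f'=\frac{df}{dz}.
\]
A function $f\in C(\Gamma)$ belongs to $D(\bar L)$ if it is $C^2$ inside the edges, $\bar Lf$ extends continuously to $\Gamma$, and at each interior vertex $O$
\begin{equation}\label{glue}
\sum_{k:\,I_k\sim O}\pm\lim_{(z,k)\to O}\alpha_k(z)f'(z,k)=0 .
\end{equation}
The sign is $+$ for edges above the level of $O$ and $-$ for edges below it. By \cite[Theorem 8.2.1]{fw}, $\bar L$ generates a Feller semigroup $\bar S(t)$ on $C(\Gamma)$. It is the transition semigroup of a diffusion $\bar Y$ for which the exterior vertices are inaccessible. This result defines the limiting equation, and it is all that we take from \cite{fw}.

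\subsection{Functions on the plane and on the graph}

For $f$ on $\Gamma$ we set $f^\vee=f\circ\Pi$. For $u$ on $\R^2$ we define the orbit average
\begin{equation}\label{avg}
u^\wedge(\Pi(x))=\int_0^1u(\Phi_{s\sigma(x)}x)\,ds,\qquad x\in G .
\end{equation}
At a finite vertex we give $u^\wedge$ the value of $u$ at the critical point. The coarea formula reads
\begin{equation}\label{coarea}
\int_{\R^2}u\,dx=\sum_k\int_{I_k}u^\wedge\,T_k\,dz .
\end{equation}
Fix a positive continuous weight $\gamma$ on $\Gamma\setminus\{O_\infty\}$ with $\gamma^\vee\in L^1(\R^2)$, and let
\[
H_\gamma=L^2(\R^2,\gamma^\vee dx),\qquad \bar H_\gamma=L^2(\Gamma,\gamma\,T_k\,dz).
\]
From \eqref{avg}, \eqref{coarea} and Jensen's inequality,
\begin{equation}\label{proj}
|f^\vee|_{H_\gamma}=|f|_{\bar H_\gamma},\qquad |u^\wedge|_{\bar H_\gamma}\le|u|_{H_\gamma},\qquad (f^\vee u)^\wedge=f\,u^\wedge .
\end{equation}

Let $\D$ be the space of functions in $C_c^2(\R^2)$ that are constant near $\Pi^{-1}(O)$, for each finite vertex $O$. It contains $C_c^2(G)$, so it is dense in $H_\gamma$. Let $\bar\D=\{f:f^\vee\in\D\}$. It consists of the functions that are $C^2$ on the edges, constant near each vertex, and zero near $O_\infty$. By \eqref{avg}, $u^\wedge\in\bar\D$ whenever $u\in\D$.

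The operator $\Le=\frac12\Delta+\frac1\e\langle\bar\nabla H,\nabla\rangle$ generates the semigroup $S_\e(t)u(x)=\mathbb E_x\,u(X_\e(t))$, where
\[
dX_\e=\frac1\e\bar\nabla H(X_\e)\,dt+dw
\]
and $w$ is a planar Brownian motion. The two remaining assumptions are the following.

\begin{Hypothesis}\label{H2}
For each $T>0$ there is $c_T$ such that $\|S_\e(t)\|_{\mathcal L(H_\gamma)}\le c_T$ for all $t\le T$ and $\e>0$.
\end{Hypothesis}

\begin{Hypothesis}\label{H3}
No $T_k$ is constant on a set of positive Lebesgue measure.
\end{Hypothesis}

\begin{Remark}
Hypotheses \ref{H1} and \ref{H2} are those of \cite{cf}. The third hypothesis there is that $T_k'$ never vanishes. It makes each $T_k$ injective, so it implies ours. It also allows at most one saddle, because $T_k\to\infty$ at both ends of an edge joining two saddles. Hypothesis \ref{H3} has no such effect. For instance, it holds whenever $H$ is real analytic and has a saddle, since each $T_k$ is then analytic and unbounded.
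\end{Remark}

\section{Three estimates for the semigroup $S_\e(t)$}\label{s3}

For each path of $w$, the process $X_\e-w$ solves an ordinary differential equation with a Lipschitz, divergence-free field. Hence $x\mapsto X_\e(t)$ preserves area, and $S_\e(t)$ is a contraction of $L^q(\R^2)$ for $1\le q\le\infty$. The next lemma is standard; \eqref{nash} goes back to Nash \cite{n}.

\begin{Lemma}
Under Hypothesis \ref{H1}, for $u\in C_c^2(\R^2)$ and $t,R>0$,
\begin{gather}
|S_\e(t)u|_2^2+\int_0^t|\nabla S_\e(s)u|_2^2\,ds=|u|_2^2,\label{energy}\\
|S_\e(t)u|_2^2\le\frac ct\,|u|_1^2,\label{nash}\\
\lim_{\e\to0}\ \sup_{r\in[0,R]}|S_\e(\e r)u-u\circ\Phi_r|_2=0,\label{short}
\end{gather}
where $c$ is an absolute constant.
\end{Lemma}

\begin{proof}
The function $v(t)=S_\e(t)u$ solves Kolmogorov's equation $\partial_tv=\Le v$, so $\partial_t(v^2)=\Le(v^2)-|\nabla v|^2$. Integrate against a cutoff $\chi_n(x)=\chi(x/n)$ that increases to $1$. As $\nabla H$ grows at most linearly, $\Le^*\chi_n\to0$ boundedly for fixed $\e$, and \eqref{energy} follows.

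Nash's inequality in the plane is $|v|_2^4\le c\,|\nabla v|_2^2\,|v|_1^2$. By \eqref{energy}, $y(t)=|v(t)|_2^2$ therefore satisfies $y'\le-y^2/(c|u|_1^2)$. This gives \eqref{nash}.

By Gronwall's lemma, $|X_\e(\e r)-\Phi_rx|\le e^{cR}\sup_{s\le\e R}|w(s)|$ for $r\le R$. So the difference in \eqref{short} tends to zero uniformly in $x$ and $r$. Its $L^1$ norm is at most $2|u|_1$, and \eqref{short} follows.
\end{proof}

\section{The limit of the linear deterministic problem}\label{s4}

We write $S_0(t)u=(\bar S(t)u^\wedge)^\vee$.

\begin{Theorem}\label{linear}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. Then $S_\e(t)$ and $\bar S(t)$ are strongly continuous semigroups on $H_\gamma$ and $\bar H_\gamma$, with norm at most $c_T$ for $t\le T$. For all $u\in H_\gamma$ and $0<\tau<T$,
\begin{equation}\label{lin}
\lim_{\e\to0}\ \sup_{t\in[\tau,T]}|S_\e(t)u-S_0(t)u|_{H_\gamma}=0 .
\end{equation}
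\end{Theorem}

We first treat the two parts of the initial datum, without weights.

\subsection{Data with zero average on the orbits}

\begin{Proposition}\label{zero}
Assume Hypotheses \ref{H1} and \ref{H3}. If $u\in\D$ and $u^\wedge=0$, then for every $\tau>0$
\[
\lim_{\e\to0}\ \sup_{t\ge\tau}|S_\e(t)u|_2=0 .
\]
\end{Proposition}

\begin{proof}
Put $s=\tau/2$, $u_r=u\circ\Phi_r$, and
\[
K_R(x,y)=\frac1R\int_0^Ru_r(x)\,u_r(y)\,dr .
\]
By \eqref{nash}, the bilinear form $\langle S_\e(s)\phi,S_\e(s)\psi\rangle_{L^2}$ has norm at most $c/s$ on $L^1\times L^1$. It is therefore given by a kernel $q_\e(x,y)$ with $|q_\e|\le c/s$, and
\[
\frac1R\int_0^R|S_\e(s)u_r|_2^2\,dr=\iint q_\e\,K_R\,dx\,dy\le\frac cs\iint|K_R|\,dx\,dy .
\]
If $0\le r\le R$ and $\e R\le s$, contractivity gives
\[
\sup_{t\ge\tau}|S_\e(t)u|_2\le|S_\e(s)S_\e(\e r)u|_2\le|S_\e(s)u_r|_2+|S_\e(\e r)u-u_r|_2 .
\]
We take the quadratic mean over $r\in[0,R]$ and use \eqref{short}. This yields \eqref{key}, namely
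\[
\limsup_{\e\to0}\ \sup_{t\ge\tau}|S_\e(t)u|_2^2\le\frac cs\iint|K_R|\,dx\,dy .
\]

Now let $R\to\infty$. By Hypothesis \ref{H3} and \eqref{coarea}, the level sets of $\sigma$ have measure zero. Hence $\sigma(x)/\sigma(y)$ is irrational for almost every $(x,y)$. For such a pair, $r\mapsto u_r(x)$ and $r\mapsto u_r(y)$ are continuous periodic functions with mean zero and no frequency in common. Approximating them uniformly by their Fej\'er sums, we get $K_R(x,y)\to0$. Finally, $|K_R|\le|u|_\infty^2$, and $K_R$ is supported in a fixed compact set because $\Phi$ preserves $H$. Dominated convergence concludes the proof.
\end{proof}

\subsection{Data that are constant on the orbits}

Let $h\in\bar\D$ and $v_\e(t)=S_\e(t)h^\vee$. Since $\Le h^\vee=\frac12\Delta h^\vee$, It\^o's formula gives
\begin{equation}\label{lip}
|v_\e(t)-v_\e(s)|_q\le\tfrac12|\Delta h^\vee|_q\,|t-s|,\qquad q=2,\infty .
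\end{equation}

\begin{Proposition}\label{const}
Under Hypothesis \ref{H1}, $v_\e(t)\to(\bar S(t)h)^\vee$ in $L^2_{\rm loc}(\R^2)$, uniformly for $t$ in bounded intervals.
\end{Proposition}

If one accepts the averaging theorem \cite[Theorem 8.2.2]{fw}, as is done in \cite{cf}, this is immediate: that theorem gives convergence at each $(t,x)$, and \eqref{lip} makes it uniform in $t$. The following proof avoids it.

\begin{proof}
\emph{Step 1: compactness.} By \eqref{energy} and \eqref{lip},
\[
|\nabla v_\e(t)|_2^2=-\frac d{dt}|v_\e(t)|_2^2\le|h^\vee|_2\,|\Delta h^\vee|_2
\]
for almost every $t$, hence for all $t$ by lower semicontinuity. By \eqref{lip} and the theorems of Rellich and Ascoli--Arzel\`a, every sequence $\e\to0$ has a subsequence along which $v_\e(t)\to v(t)$ in $L^2_{\rm loc}$, locally uniformly in $t$. Fix $\lambda>0$. The Laplace transforms $\hat v_\e=\int_0^\infty e^{-\lambda t}v_\e(t)\,dt$ are bounded in $W^{1,2}(\R^2)\cap L^\infty$, and converge weakly in $W^{1,2}$ to the transform $\hat v$ of $v$. By uniqueness of Laplace transforms, it suffices to show that
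\begin{equation}\label{goal}
\hat v=f^\vee,\quad\text{with } f\in D(\bar L)\text{ and }\lambda f-\bar Lf=h .
\end{equation}

\emph{Step 2: the equation.} For $\phi\in C_c^2(\R^2)$, Kolmogorov's equation gives
\begin{equation}\label{weak}
\int\Big[(\lambda\hat v_\e-h^\vee)\phi+\frac12\langle\nabla\hat v_\e,\nabla\phi\rangle\Big]dx=-\frac1\e\int\hat v_\e\,\langle\bar\nabla H,\nabla\phi\rangle\,dx .
\end{equation}
Multiplying by $\e$ and passing to the limit, we find $\langle\bar\nabla H,\nabla\hat v\rangle=0$. Near any non-critical point, $\hat v$ is thus a $W^{1,2}$ function of the single variable $H$. So $\hat v$ is continuous off the critical points, and $\hat v=f^\vee$ on $G$. Here $f$ is bounded and, by \eqref{coarea},
\begin{equation}\label{finite}
\sum_k\int_{I_k}\big(T_kf^2+\alpha_k(f')^2\big)\,dz<\infty .
\end{equation}
For $\phi=\psi^\vee$ with $\psi\in\bar\D$, the right-hand side of \eqref{weak} is zero. In the limit,
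\[
\sum_k\int_{I_k}\big[2T_k(\lambda f-h)\psi+\alpha_kf'\psi'\big]dz=0 .
\]
Taking $\psi$ supported inside an edge, we see that $f$ is $C^2$ there and
\begin{equation}\label{ode}
(\alpha_kf')'=2T_k(\lambda f-h).
\end{equation}
By \eqref{coarea}, $T_k$ is integrable near each finite vertex $O$, so $\alpha_kf'$ has a finite limit at $O$. Now take $\psi$ equal to $1$ near $O$ and to $0$ near the other vertices, and integrate by parts. This gives \eqref{glue} at every finite vertex, interior or exterior.

\emph{Step 3: continuity at the vertices.} At a saddle, each $\alpha_k$ has a positive limit. So $f'$ is bounded, and $f$ has a limit along each of the three edges. The critical curve consists of two loops. One of the three adjacent regions borders both loops, and each loop separates it from one of the other two. Since $\hat v$ is continuous across the loops, the three limits agree.

Near an extremum, let $U_z$ be the disc enclosed by $C_k(z)$. By \eqref{glue}, \eqref{ode} and \eqref{coarea}, $|\alpha_kf'|\le c\,{\rm area}(U_z)$. On the other hand $\alpha_k(z)=|\int_{U_z}\Delta H\,dx|$, and $\Delta H\ne0$ at a non-degenerate extremum. So again $f'$ is bounded and $f$ has a limit.

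Near $O_\infty$, we have $\alpha_kT_k\ge{\rm length}(C_k(z))^2\ge1$. Then $(f^2)'$ is integrable by \eqref{finite}, and $f^2$ has a limit. This limit is $0$, because $\hat v\in L^2(\R^2)$.

Thus $f\in C(\Gamma)$. By \eqref{ode}, also $\bar Lf=\lambda f-h\in C(\Gamma)$, and \eqref{goal} holds.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}

Let $u\in\D$. Apply Proposition \ref{zero} to $u-(u^\wedge)^\vee$ and Proposition \ref{const} to $h=u^\wedge$. They show that $S_\e(t)u-S_0(t)u\to0$ in $L^2_{\rm loc}$, uniformly on $[\tau,T]$. This difference is bounded by $2|u|_\infty$, and $\gamma^\vee$ is integrable and locally bounded. Hence \eqref{lin} holds on $\D$.

Passing to the limit in Hypothesis \ref{H2}, we get $|\bar S(t)h|_{\bar H_\gamma}\le c_T|h|_{\bar H_\gamma}$ for $h\in\bar\D$ and $t\le T$. So $\bar S(t)$ extends to $\bar H_\gamma$ with the same bound. By the monotone class theorem, the extension agrees with the transition semigroup of $\bar Y$ on bounded Borel functions. The two semigroups are strongly continuous on $\D$ and $\bar\D$, by continuity of paths and bounded convergence. The uniform bounds extend this property, and \eqref{lin}, to the whole spaces. \qed

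\section{A consequence: pointwise convergence}\label{s5}

\begin{Corollary}
Assume Hypotheses \ref{H1} and \ref{H3}. For $u\in C_b(\R^2)$, $K\subset\R^2$ compact and $0<\tau<T$,
\begin{equation}\label{point}
\lim_{\e\to0}\ \sup_{t\in[\tau,T]}\ \sup_{x\in K}|S_\e(t)u(x)-S_0(t)u(x)|=0 .
\end{equation}
\end{Corollary}

\begin{proof}
The adjoint of $S_\e(t)$ is the semigroup with the opposite drift, which also satisfies \eqref{nash}. By duality and It\^o's formula,
\begin{equation}\label{two}
|S_\e(t)v(x)|\le c\,t^{-1/2}|v|_2,\qquad \mathbb E_xH(X_\e(t))\le H(x)+ct .
\end{equation}
The first bound holds at every $x$ for $v\in C_c(\R^2)$, by continuity. So the law of $X_\e(t)$ has an $L^2$ density, and the bound holds for all $v\in L^2$. For bounded Borel $v$ and $M>0$ it follows that
\begin{equation}\label{loc}
|S_\e(t)v(x)|\le c\,t^{-1/2}\,|v\,\mathbf 1_{\{H\le M\}}|_2+|v|_\infty\frac{H(x)+ct}M .
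\end{equation}

Let $h\in\bar\D$ and $v_\e(t)=S_\e(t)h^\vee$ for $\e\ge0$. For $s>0$, the difference $v_\e(t)-v_0(t)$ equals
\[
[v_\e(t)-v_\e(t+s)]+S_\e(s)[v_\e(t)-v_0(t)]+[S_\e(s)v_0(t)-v_0(t)] .
\]
As $s\to0$, the first and last terms vanish uniformly in $x$ and $\e$. This follows from \eqref{lip}, since $\bar S(t)h\in C(\Gamma)$ is a uniform limit of elements of $\bar\D+\R$. For fixed $s$, the middle term vanishes uniformly on $K$ as $\e\to0$, by \eqref{loc} and Proposition \ref{const}. So $v_\e(t)\to v_0(t)$ uniformly on $K$, and \eqref{lip} makes this uniform in $t\le T$. Together with Proposition \ref{zero} and the first bound in \eqref{two}, applied at time $\tau/2$, this proves \eqref{point} for $u\in\D$.

In particular, $\Pi(X_\e(t))$ converges in law to $\bar Y(t)$. The limit law inherits both bounds in \eqref{two}, so \eqref{loc} also holds for $\e=0$. Every $u\in C_b(\R^2)$ is the almost everywhere limit of a uniformly bounded sequence in $\D$. Hence \eqref{loc} extends \eqref{point} to $u$.
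\end{proof}

\section{Passing to the limit in the SPDE}\label{s6}

Let $\mu$ be the spectral measure of the noise. By \cite[Proposition 1.2]{pz}, $\W(t,x)=\sum_je_j(x)\beta_j(t)$. Here the $\beta_j$ are independent Brownian motions, and $e_j$ is the Fourier transform of $\xi_j\mu$, for an orthonormal basis $\{\xi_j\}$ of the Hermitian-symmetric functions in $L^2(\mu)$. The inequalities of Bessel and Jensen give, pointwise,
\begin{equation}\label{noise}
\sum_je_j^2\le\mu(\R^2),\qquad\sum_j(e_j^\wedge)^2\le\mu(\R^2).
\end{equation}
With $\bar\W=\sum_je_j^\wedge\beta_j$, the equation on the graph is
\begin{equation}\label{graph}
\partial_t\bar u=\bar L\bar u+b(\bar u)+g(\bar u)\,\partial_t\bar\W,\qquad\bar u(0)=\varphi^\wedge .
\end{equation}

By \eqref{noise} and the integrability of $\gamma^\vee$, the maps $u\mapsto b(u)$ and $u\mapsto(g(u)e_j)_j$ are Lipschitz from $H_\gamma$ to $H_\gamma$ and to $\ell^2(H_\gamma)$. The same is true on the graph. For a strongly continuous semigroup on a Hilbert space and Lipschitz coefficients of this kind, there is a unique mild solution with continuous paths, and its supremum over $[0,T]$ has finite moments of all orders \cite[Theorem 7.2]{dpz}. By Theorem \ref{linear}, this applies to \eqref{spde} and \eqref{graph}.

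\begin{Theorem}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}, and let $\varphi\in H_\gamma$, $p\ge1$ and $0<\tau<T$. The mild solutions of \eqref{spde} and \eqref{graph} satisfy
\[
\lim_{\e\to0}\mathbf E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)^\vee|^p_{H_\gamma}
=\lim_{\e\to0}\mathbf E\sup_{t\in[\tau,T]}|u_\e(t)^\wedge-\bar u(t)|^p_{\bar H_\gamma}=0 .
\]
\end{Theorem}

\begin{proof}
By \eqref{proj} it is enough to prove the first limit, and we may assume $p>2$. Write $|\cdot|$ for the norm of $H_\gamma$, and set $u_0=\bar u^\vee$ and $D_\e=S_\e-S_0$. By the last identity in \eqref{proj}, both mild equations take the form
\[
u_\e(t)=S_\e(t)\varphi+\int_0^tS_\e(t-r)\,dM_\e(r),\qquad dM_\e=b(u_\e)\,dr+g(u_\e)\,d\W,\qquad\e\ge0 .
\]
Fix $\theta\in(1/p,1/2)$. The factorization formula \cite[Section 5.3]{dpz}, which uses only the semigroup law and Fubini's theorem, writes the integral as $F_\e Y_\e(t)$, where
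\begin{gather*}
Y_\e(s)=\int_0^s(s-r)^{-\theta}S_\e(s-r)\,dM_\e(r),\\
F_\e y(t)=\frac{\sin\pi\theta}\pi\int_0^t(t-s)^{\theta-1}S_\e(t-s)y(s)\,ds .
\end{gather*}
Thus $u_\e-u_0=D_\e\varphi+(F_\e Y_\e-F_0Y_0)$. In view of \eqref{lin}, we have to show that $m_\e(T)\to0$, where
\[
m_\e(t)=\mathbf E\sup_{s\le t}|F_\e Y_\e(s)-F_0Y_0(s)|^p<\infty .
\]

By H\"older's inequality, $\sup_{s\le t}|F_\e y(s)|^p\le c\int_0^t|y|^p\,ds$. By the inequalities of Burkholder and Young and the Lipschitz bounds,
\[
\mathbf E\int_0^t|Y_\e-Y_0|^p\,ds\le c\,\mathbf E\int_0^t|u_\e-u_0|^p\,ds+c\,\mathbf E\int_0^T|Z_\e|^p\,ds,
\]
where $Z_\e(s)=\int_0^s(s-r)^{-\theta}D_\e(s-r)\,dM_0(r)$. Therefore $m_\e(t)\le c\int_0^tm_\e(s)\,ds+c\,\rho_\e$, with
\[
\rho_\e=\int_0^T|D_\e(s)\varphi|^p\,ds+\mathbf E\int_0^T|Z_\e|^p\,ds+\mathbf E\sup_{t\le T}|(F_\e-F_0)Y_0(t)|^p .
\]
By Gronwall's lemma, it remains to check that $\rho_\e\to0$.

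By Theorem \ref{linear}, the operators $D_\e(s)$, $0<s\le T$, are uniformly bounded and tend to zero strongly. So the first term of $\rho_\e$ vanishes by dominated convergence. For the second, Burkholder's inequality bounds $\mathbf E|Z_\e(s)|^p$ by
\[
c\,\mathbf E\bigg(\int_0^s(s-r)^{-2\theta}\Big[|D_\e(s-r)b(u_0(r))|^2+\sum_j|D_\e(s-r)(g(u_0(r))e_j)|^2\Big]dr\bigg)^{p/2}.
\]
The same expression without $D_\e$ is bounded for $s\le T$, so dominated convergence applies again. That bound also shows that $\mathbf E\int_0^T|Y_0|^p\,ds<\infty$. For the third term, split the integral defining $(F_\e-F_0)Y_0(t)$ at $t-s=\delta$. H\"older's inequality bounds the term by
\[
c\,\delta^{\theta p-1}\,\mathbf E\int_0^T|Y_0(s)|^p\,ds+c\,\mathbf E\int_0^T\sup_{r\in[\delta,T]}|D_\e(r)Y_0(s)|^p\,ds .
\]
By \eqref{lin} and dominated convergence, this tends to zero if we let first $\e\to0$ and then $\delta\to0$.
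\end{proof}

\end{document}
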